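\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\F{{\mathbb{F}}}
\def\T{{\mathbb{T}}}
\def\O{{\mathcal{O}}}
\def\AR{{\mathcal{A}}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\ob}{ob}

\begin{document}
\title[Simply-connected $p_g=1$ surfaces for $K^2=10$]{A rational configuration in a Kummer surface and simply-connected $p_g=1$ surfaces for $K^2=10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $2$-dimensional component of the moduli space of simply-connected complex surfaces with $p_g=1$ and $K^2=10$, where the expected dimension is $0$. Its general member is a $\Q$-Gorenstein smoothing of a surface which is birational to a Kummer surface, has two Wahl singularities, and has local-to-global obstructions. The obstructions are overcome by means of an involution. We also show that $K^2=10$ is the limit of this method.
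\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{s1}

A simply-connected minimal complex surface of general type with $p_g=1$ satisfies $1\leq K^2\leq 17$. Indeed, the Bogomolov--Miyaoka--Yau inequality gives $K^2\leq 18$, and equality holds only for ball quotients. It is not known which of these values occur. Examples with $K^2=1,2$ are classical. Using the $\Q$-Gorenstein smoothing method of Lee and Park \cite{LP07}, Park, Park and Shin \cite{PPS13} obtained $K^2=3,4,5,6,8$. Reyes and Urz\'ua \cite{RU21} then constructed $(20-2K^2)$-dimensional families for all $K^2\leq 9$, starting from configurations of rational curves in K3 surfaces. We know of no example with larger $K^2$ in the literature.

The singular surfaces $X$ in \cite{RU21} are smoothable because $H^2(X,T_X)=0$, and this vanishing is impossible when $K_X^2\geq 10$. In \cite{RU22} the same authors found surfaces with Wahl singularities and $K^2=10,11,12$. The rational blowdowns are exotic symplectic $4$-manifolds, but the existence of complex structures on them was left open. Here we give a different surface with $K^2=10$, and we determine its deformations.

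\begin{theorem} \label{main}
There is a normal projective surface $X$ with $K_X$ ample such that:
\begin{itemize}
\item[(1)] Its singular locus consists of two Wahl singularities of type $\frac{1}{280^2}(1,280\cdot 123-1)$, and its minimal resolution is a K3 surface blown up $14$ times.
\item[(2)] $q(X)=0$, $p_g(X)=1$, $K_X^2=10$, and the smooth locus of $X$ is simply-connected.
\item[(3)] $h^2(X,T_X)=3$, but the space of $\Q$-Gorenstein deformations of $X$ is smooth of dimension $2$, and its general member is nonsingular.
\end{itemize}
\end{theorem}

\begin{corollary} \label{cor}
There are simply-connected nonsingular surfaces with ample canonical class, $p_g=1$ and $K^2=10$, whose deformation space is smooth of dimension $2$. They are homeomorphic, but not diffeomorphic, to $3\C\P^2\#9\overline{\C\P^2}$.
\end{corollary}

Together with \cite{RU21}, this gives positive-dimensional families for every $1\leq K^2\leq 10$.

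The surface $X$ carries an involution with eight fixed points, which acts as $+1$ on first order deformations and as $-1$ on obstructions. The idea of smoothing an obstructed surface through a cyclic quotient is due to Lee and Park \cite{LP11}, and an \'etale double cover gives the $K^2=8$ example of \cite{PPS13}. Double covers branched at nodes were combined with $\Q$-Gorenstein smoothings by Park, Shin and Urz\'ua \cite{PSU13} for $p_g=0$. Recently Szab\'o \cite{S26} used cyclic covers of special Godeaux surfaces, branched at rational double points, to obtain simply-connected surfaces with $p_g=0$ and $K^2=5,6$.

We do not settle the range $11\leq K^2\leq 17$. We do show that it is out of reach of our method. The method produces a pair $(Z,G)$, a surface with a finite group of automorphisms, which has moduli and satisfies $H^2(Z,T_Z)^G=0$. In particular the number
$$d(Z,G):=\dim H^1(Z,T_Z)^G-\dim H^2(Z,T_Z)^G$$
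is positive. It equals $2$ for the surfaces that we construct.

\begin{theorem} \label{bound}
Let $Z$ be a simply-connected minimal surface of general type with $p_g=1$, and let $G\subset \operatorname{Aut}(Z)$. Assume that either
\begin{itemize}
\item[(a)] $G$ has order $2$, or
\item[(b)] $G$ acts freely outside a finite set, and $Z/G$ has at most rational double points.
\end{itemize}
If $d(Z,G)>0$, then $K_Z^2\leq 10$.
\end{theorem}

Section \ref{s2} describes the obstructions of surfaces built from K3 configurations, and the effect of an involution on them. Section \ref{s3} proves Theorem \ref{bound}. Section \ref{s4}, which is independent of Section \ref{s3}, contains the configuration and the proofs of Theorem \ref{main} and Corollary \ref{cor}.

\subsubsection*{Notation and conventions}

\begin{itemize}
\item We work over $\C$. SNC stands for simple normal crossings, and $X^0$ is the smooth locus of $X$.

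\item A chain of smooth rational curves with self-intersections $-b_1,\ldots,-b_\ell$ is written $[b_1,\ldots,b_\ell]$. It is a Wahl chain if it minimally resolves a Wahl singularity $\frac{1}{n^2}(1,na-1)$, $\gcd(n,a)=1$. In that case $\sum b_j=3\ell+1$, and contracting the chain raises $K^2$ by $\ell$. The discrepancy of a curve $C$ in the chain is written $-1+\delta(C)/n$.

\item For an SNC divisor $D=\sum D_j$ on a nonsingular projective surface $V$, Riemann--Roch and the normal bundle sequence give
\begin{equation} \label{RR}
\chi(T_V(-\log D))=2K_V^2-10\chi(\O_V)-\sum_j\big(D_j^2+1-g(D_j)\big).
\end{equation}
\end{itemize}

\section{Obstructions for Wahl degenerations from K3 surfaces} \label{s2}

Let $S$ be a projective K3 surface with a nonzero holomorphic $2$-form $\omega$, and let $\AR$ be an SNC configuration of $r$ $(-2)$-curves in $S$. Let $\pi\colon\tilde X\to S$ be a composition of blow-ups at nodes of $\AR$ and of its reduced total transforms. Let $\Delta\subset\pi^{-1}(\AR)$ be a disjoint union of $P$ Wahl chains which contains the proper transform of $\AR$, and let $\phi\colon\tilde X\to X$ be its contraction. In this section we assume that $K_X$ is ample, so that $H^0(T_X)=0$.

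By \cite[Lemma 1 and Theorem 2]{LP07} there are natural isomorphisms $H^i(X,T_X)\simeq H^i(\tilde X,T_{\tilde X}(-\log\Delta))$. Hence \eqref{RR} gives
\begin{equation} \label{chi}
h^2(T_X)-h^1(T_X)=2K_X^2-20+P.
\end{equation}

We use the following facts from \cite[Section 3]{H12}. The $\Q$-Gorenstein deformations of $X$ are the deformations of its canonical covering stack $\mathfrak X$, which is locally $[\{xy=z^n\}/\mu_n]$. Their universal space $\Def(X)$ has tangent space $\T^1$ and obstructions in $\T^2$, where $\T^i=\operatorname{Ext}^i(\Omega^1_{\mathfrak X},\O_{\mathfrak X})$. There is an exact sequence
\begin{equation} \label{seq}
0\to H^1(T_X)\to\T^1\to\bigoplus_{p}\T^1_p\xrightarrow{\ \ob\ }H^2(T_X)\to\T^2\to0.
\end{equation}
Here $p$ runs over the singular points, and $\T^1_p\simeq\C$ is the tangent space to the base of the local $\Q$-Gorenstein smoothing $\{xy=z^n+\tau\}/\mu_n$.

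Let $\Rel(\AR)\subset\C^r$ be the space of linear relations among the classes of the curves of $\AR$ in $H^2(S,\C)$. The equality of dimensions in the next statement is proved in \cite[Section 2]{RU21}. We need it with the group action.

\begin{proposition} \label{rel}
The dual of $H^2(X,T_X)$ is isomorphic to $\Rel(\AR)$. The isomorphism commutes with every automorphism of $S$ which preserves $\omega$ and lifts to $(\tilde X,\Delta)$.
\end{proposition}

\begin{proof}
By Serre duality, the dual of $H^2(T_X)$ is $H^0(\Omega^1_{\tilde X}(\log\Delta)\otimes K_{\tilde X})$. Such a section restricts to a section of $\Omega^1_S(\log\AR)\otimes K_S$ outside a finite subset of $S$, and so it extends to $S$. Conversely, let $\alpha\in H^0(\Omega^1_S(\log\AR))$. Since $\pi^*\omega$ vanishes on all exceptional curves of $\pi$, the tensor $\pi^*\alpha\otimes\pi^*\omega$ is a section of $\Omega^1_{\tilde X}(\log\Delta)\otimes K_{\tilde X}$. Thus the dual of $H^2(T_X)$ is $H^0(\Omega^1_S(\log\AR))\otimes\omega$. As $H^0(\Omega_S^1)=0$, residues identify this space with $\Rel(\AR)$. All these maps are natural.
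\end{proof}

Next we give a test for $\ob\neq0$. It adapts to Wahl singularities the duality used for nodes by Kas \cite{K77}; see also \cite{BW74}.

\begin{proposition} \label{nonzero}
Let $C,C'$ be curves of $\AR$ meeting at a point $o$ which is not blown up, with $\delta(C)=1$ and $\delta(C')=2$. Suppose that some $\alpha\in H^0(\Omega^1_S(\log\AR))$ is regular at $o$, and that its pull-back to $C$ does not vanish at $o$. Then $\ob\neq0$.
\end{proposition}

\begin{proof}
By duality on $X$, the dual of $H^2(T_X)$ is $H:=H^0(X^0,\Omega^1\otimes K)$. By duality on the Gorenstein stack $\mathfrak X$ \cite{N08}, the dual of $\T^2$ is $H':=H^0(\mathfrak X,\Omega^1_{\mathfrak X}\otimes K_{\mathfrak X})$. The K\"ahler differentials of a normal hypersurface are torsion free, so $H'\subset H$. By \eqref{seq} it suffices to show that $H'\neq H$.

Write the singularity whose chain contains $C$ as $\C^2/\mu_{n^2}$, with coordinates $u,v$ on $\C^2$. Its canonical cover is $\{xy=z^n\}$, where $x=u^n$, $y=v^n$, $z=uv$. Put $\theta=u\partial_u-v\partial_v$. Any $\eta\in H$ pulls back to a holomorphic tensor near $0\in\C^2$. Evaluating its first factor on $\theta$, we get
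$$\eta(\theta)=F_\eta\,\frac{du}{u}\wedge\frac{dv}{v},$$
where $F_\eta$ is an invariant holomorphic function. Let $\lambda(\eta)$ be the coefficient of $u^nv^n$ in $F_\eta$. We have $\theta x=nx$, $\theta y=-ny$ and $\theta z=0$. Therefore, if $\eta\in H'$, then $F_\eta$ lies in the ideal $(u^{n+1}v,uv^{n+1})$, and $\lambda(\eta)=0$.

Now take $\eta=\pi^*\alpha\otimes\pi^*\omega\in H$. The minimal resolution of $\C^2/\mu_{n^2}$ is toric. Let $t,s$ be the monomial coordinates at $o$, with $C=\{s=0\}$ and $C'=\{t=0\}$. The form $(du\wedge dv)^{\otimes n}$ generates $\O(nK_X)$ locally, so $u^nv^n$ vanishes to order $\delta$ along each curve of the chain. Hence $u^nv^n=t^2s$. Since $\theta$ kills this monomial, $\theta=\kappa(t\partial_t-2s\partial_s)$ for a constant $\kappa\neq0$. By hypothesis $\alpha=a\,dt+b\,ds$ and $\omega=c\,dt\wedge ds$, with $a,b,c$ holomorphic and $a(o)c(o)\neq0$. Up to a nonzero constant,
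$$F_\eta=c\,ts\,(at-2bs).$$
The coefficient of $t^2s$ is $a(o)c(o)$. So $\lambda(\eta)\neq0$, and $\eta\notin H'$.
\end{proof}

\begin{corollary} \label{smooth}
Assume that $P=2$. Let $\sigma$ be an involution of $S$ which preserves $\omega$, whose eight fixed points lie outside $\AR$, and which lifts to $\tilde X$ exchanging the two chains. Suppose that
\begin{itemize}
\item[(i)] $\Rel(\AR)^\sigma=0$,
\item[(ii)] $h^1(T_X)=11-K_X^2$, and
\item[(iii)] $\ob\neq0$.
\end{itemize}
Then $\Def(X)$ is smooth of dimension $12-K_X^2$, its general member is nonsingular, and $\sigma$ extends to all its members.
\end{corollary}

\begin{proof}
By (i) and Proposition \ref{rel}, $\sigma$ acts as $-1$ on $H^2(T_X)$, and so on $\T^2$. In the holomorphic Lefschetz formula \cite{AS68} for $T_{\tilde X}(-\log\Delta)$, each fixed point contributes $-2/4$. With \eqref{chi}, this gives
$$\dim H^1(T_X)^\sigma=-\tfrac12\big((2K_X^2-18)-4\big)=11-K_X^2.$$
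The invariant part of $\bigoplus_p\T^1_p$ is a line which projects onto both summands. Taking invariants in \eqref{seq}, we see that $(\T^1)^\sigma$ surjects onto this line and has dimension $12-K_X^2$. By (ii) and (iii), $\dim\T^1\leq 12-K_X^2$. So $\sigma$ acts trivially on $\T^1$. Having finite order, it acts trivially on $\Def(X)$, and therefore it acts on every fiber.

Write the completed local ring of $\Def(X)$ as $R/J$, where $(R,\mathfrak m)$ is the ring of formal functions on $\T^1$. Obstruction theory gives a natural injection $(J/\mathfrak mJ)^*\to\T^2$. The involution acts as $+1$ on its source and as $-1$ on its target, so $J=0$. Finally, both local smoothing parameters have nonzero differential on $\Def(X)$, and so the general fiber is nonsingular.
\end{proof}

\section{Bounds for surfaces with symmetry} \label{s3}

Here we prove Theorem \ref{bound}. We write $K=K_Z$ and $d=d(Z,G)$, and we assume for a contradiction that $K^2\geq11$ and $d\geq1$. Recall that $K^2\leq17$ and $\chi_{\rm top}(Z)=24-K^2$.

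\begin{proof}[Proof of Theorem \ref{bound}, case \textnormal{(a)}]
Let the involution $\sigma$ act on $H^0(K)$ by $\epsilon=\pm1$. Let its fixed locus consist of $k$ points and a curve $R=\sum R_j$, where $R_j$ has genus $g_j$. The holomorphic Lefschetz formula gives $k=K\cdot R+4(1+\epsilon)$. Comparing Euler characteristics, we also have $k\equiv K^2 \pmod 2$.

The minimal resolution $Y$ of $Z/\sigma$ has $\chi(\O_Y)=(3+\epsilon)/2$ and $K_Y^2=(K-R)^2/2$. Its branch divisor $B$ consists of $k$ $(-2)$-curves and the images of the $R_j$, which have self-intersection $2R_j^2$. As $d=-\chi(T_Y(-\log B))$, formula \eqref{RR} and adjunction give
$$d=11+\epsilon-K^2+\sum_j(g_j-1).$$
On the other hand, the Smith inequality reads
\begin{equation} \label{smith}
k+\sum_j(2+2g_j)\leq 24-K^2,
\end{equation}
and equality forces $\sigma$ to act trivially on $H^2(Z,\F_2)$ \cite[Chapters III and VII]{Br72}.

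Suppose that $\epsilon=1$, so that $\sum(g_j-1)\geq K^2-11$. If $R=0$, then $K^2=11$ and $k=8$, against the parity of $k$. So some $g_j$ is positive, $K\cdot R\geq1$, and $k\geq9$. Then \eqref{smith} is an equality, and $R$ is irreducible of genus $1$.

Suppose that $\epsilon=-1$, so that $\sum(g_j-1)\geq K^2-9\geq2$. The sum $R'$ of the components of genus at least $2$ satisfies $K\cdot R'+R'^2\geq4$. By the Hodge index theorem $R'^2\leq(K\cdot R')^2/11$, and so $k\geq K\cdot R'\geq4$. Now \eqref{smith} gives $K^2=11$, and then $k\geq5$ by parity. Again \eqref{smith} is an equality, and $R$ is irreducible of genus $3$.

In both cases $\sigma$ is the identity modulo $2$ on $H^2(Z,\Z)$. This lattice is therefore the orthogonal sum of its invariant part $H^+$ and its anti-invariant part $H^-$, and $H^-$ is unimodular. It is even, because it is orthogonal to $K$. By the topological Lefschetz formula its rank is $2g(R)$. So it has signature $(0,2)$ if $\epsilon=1$, and $(2,4)$ if $\epsilon=-1$. No even unimodular lattice has either signature.
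\end{proof}

For case (b) we use Mukai's count of fixed points \cite{Mu88}, and Beauville's argument on even sets of nodes \cite{B80}.

\begin{proof}[Proof of Theorem \ref{bound}, case \textnormal{(b)}]
We have $K^2=|G|K_{Z/G}^2$, so $|G|$ divides $K^2$. Let $g\in G$ have order $m>1$ and $f(g)$ fixed points, and let it act on $H^2(\O_Z)$ by $\epsilon(g)$. At a fixed point its eigenvalues are $\zeta^{\pm1}$, for a primitive $m$-th root of unity $\zeta$. Hence
$$1+\epsilon(g)=\sum_{\text{fixed points}}|1-\zeta|^{-2}.$$
It follows that $f(g)>0$ if and only if $\epsilon(g)=1$. In that case, summing over the generators of $\langle g\rangle$ gives
$$f(g)=\frac{24}{m\prod_{p\mid m}(1+1/p)}.$$
This is $8$ for $m=2$, it is $6$ for $m=3$, and it is at most $4$ otherwise.

The trace of $g$ on $H^1(T_Z)-H^2(T_Z)$ is $-\sum(\zeta+\zeta^{-1})|1-\zeta|^{-2}$. This equals $f(g)-4$ if $\epsilon(g)=1$, and $0$ otherwise. Let $n_m$ be the number of elements of order $m$ in $\ker\epsilon$. Then
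\begin{equation} \label{count}
|G|\leq|G|\,d\leq20-2K^2+4n_2+2n_3.
\end{equation}

Suppose that $n_2\leq1$. Then $G$ is not the alternating group $\mathfrak A_4$, whose three involutions are commutators. If $3$ divides $|G|$, then $|G|\in\{3,6,12,15\}$, and so $n_3\leq2$. For $n_2=0$, inequality \eqref{count} gives $|G|+2\leq2n_3$, which is impossible. For $n_2=1$, both $|G|$ and $K^2$ are even, and \eqref{count} gives $|G|\leq2n_3$, which is impossible too.

Thus $\ker\epsilon$ contains two involutions. So it contains a subgroup $H$ which is $(\Z/2)^2$, or dihedral of order $2p$ with $p$ an odd prime. As $|H|$ divides $K^2$, we have $p\in\{3,7\}$. None of these groups embeds in $\mathrm{SL}_2(\C)$, so $H$ has no fixed point. This excludes $p=7$, since an involution would fix one of the three fixed points of the subgroup of order $7$.

Let $Y$ be the minimal resolution of $Z/H$. The smooth locus of $Z/H$ has fundamental group $H$. Since $H$ is generated by stabilizers, $Y$ is simply-connected, and $b_2(Y)=22-K^2/|H|$. The space of relations among the exceptional curves in $H^2(Y,\F_2)$ is $\operatorname{Hom}(H,\F_2)$.

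If $H=(\Z/2)^2$, then $Z/H$ has $12$ nodes. Their exceptional curves span a totally isotropic subspace of dimension $10$ in $H^2(Y,\F_2)$. But $b_2(Y)\leq19$, a contradiction.

If $|H|=6$, then $K_Y^2=2$, $b_2(Y)=20$, and $Z/H$ has three $A_2$ points and eight nodes. Let $N_1,\ldots,N_8$ be the curves over the nodes. The subgroup of index $2$ gives $\sum N_j=2N$ in $H^2(Y,\Z)$. The orthogonal complement of the three $A_2$ chains in $H^2(Y,\F_2)$ is nondegenerate of dimension $14$. In it the $N_j$ span a totally isotropic subspace of dimension $7$, which is therefore its own orthogonal. Hence $K_Y=\sum_{j\in I}N_j+2D$ for some subset $I$ and some integral class $D$. Squaring shows that $|I|$ is odd, and intersecting with $N$ shows that $|I|$ is even.
\end{proof}

\section{Simply-connected $p_g=1$ surfaces for $K^2=10$} \label{s4}

\subsection{The configuration}
Let $E=\C/\Z[i]$, let $A=E\times E$ with coordinates $(x,y)$, and let $S$ be the minimal resolution of $A/\pm1$. Via $c\mapsto c/2$ we identify $\Z[i]/2=\{0,1,i,e\}$ with $E[2]$, where $e=1+i$. For $a\in A[2]$, let $P_a\subset S$ be the corresponding $(-2)$-curve.

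Each of the four homomorphisms $\ell=x,\ y,\ y-x,\ y-ix$ from $A$ to $E$ induces an elliptic fibration $S\to E/\pm1$. Let $F_\ell$ be the class of a fiber. For $c\in E[2]$, let $L(\ell=c)$ be the $(-2)$-curve in $S$ which comes from $\{\ell=c\}\subset A$. The singular fibers of the fibration are the four divisors
\begin{equation} \label{fiber}
2L(\ell=c)+\sum_{\ell(a)=c}P_a .
\end{equation}

Two different forms $\ell$ define an isomorphism $A\to E\times E$, except for the pair $y-x$, $y-ix$, which defines an isogeny of degree $2$. The curves $\{y-x=c\}$ and $\{y-ix=c'\}$ meet transversally at the two points where $(1-i)x=c'-c$. These points are $2$-torsion if $c'-c\in\{0,e\}$, and otherwise they are exchanged by $-1$. Consequently
$$L(y-x=c)\cdot L(y-ix=c')=1\quad\text{if } c'-c\in\{1,i\},$$
and all other pairs of curves $L$ are disjoint. The $32$ curves $P_a$ and $L(\ell=c)$ form an SNC configuration.

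Let $\sigma$ be the involution of $S$ induced by translation by $(1,e)\in A[2]$. It preserves $\omega$. The four forms take the nonzero values $1,e,i,1$ at $(1,e)$, so each of the $32$ curves is disjoint from its image. In particular the eight fixed points of $\sigma$ lie on none of them. We denote images under $\sigma$ by a prime. Let $\AR$ consist of the following $22$ curves.
\[
\begin{array}{c|l|l}
j& C_j & C_j'\\ \hline
1& P_{(0,0)} & P_{(1,e)}\\
2& L(x=0) & L(x=1)\\
3& P_{(0,1)} & P_{(1,i)}\\
4& L(y-ix=1) & L(y-ix=0)\\
5& L(y-x=0) & L(y-x=i)\\
6& P_{(1,1)} & P_{(0,i)}\\
7& L(y=1) & L(y=i)\\
8& P_{(e,1)} & P_{(i,i)}\\
9& L(x=e) & L(x=i)\\
10& P_{(e,0)} & P_{(i,e)}\\
11& L(y=0) & L(y=e)
\end{array}
\]
The curves $P_a$ outside $\AR$ are $Q_1=P_{(0,e)}$, $Q_2=P_{(i,0)}$, $Q_3=P_{(e,i)}$ and their images. The next table has one row for each $\sigma$-orbit of curves $P_a$.
\[
\begin{array}{c|cccc|l}
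P_a& x&y&y-x&y-ix& \text{curves of $\AR$ which meet $P_a$}\\ \hline
C_1&0&0&0&0& C_2,\ C_{11},\ C_5,\ C_4'\\
C_3&0&1&1&1& C_2,\ C_7,\ C_4\\
C_6&1&1&0&e& C_2',\ C_7,\ C_5\\
C_8&e&1&i&i& C_9,\ C_7,\ C_5'\\
C_{10}&e&0&e&e& C_9,\ C_{11}\\ \hline
Q_1&0&e&e&e& C_2,\ C_{11}'\\
Q_2&i&0&i&1& C_9',\ C_{11},\ C_5',\ C_4\\
Q_3&e&i&1&1& C_9,\ C_7',\ C_4
\end{array}
\]
Moreover $C_4\cdot C_5=1$ and $C_4\cdot C_5'=0$. Thus, up to $\sigma$, the nodes of $\AR$ are the ten points $C_j\cap C_{j+1}$ and the six points
\begin{equation} \label{nodes}
C_1\cap C_5,\quad C_1\cap C_{11},\quad C_1\cap C_4',\quad C_3\cap C_7,\quad C_6\cap C_2',\quad C_8\cap C_5'.
\end{equation}

\begin{proposition} \label{lattice}
We have $\Rel(\AR)^\sigma=0$ and $\dim\Rel(\AR)=3$. Every curve in $S$ meets $\AR$.
\end{proposition}

\begin{proof}
Recall that $H^2(S,\Q)=H^2(A,\Q)\oplus\bigoplus_a\Q P_a$, and that $\sigma$ is trivial on the first summand. The four classes $F_\ell$ lie in that summand. They are independent, because the intersection matrix of the curves $\{\ell=0\}\subset A$ has determinant $-4$. So the $F_\ell$ and the eight sums $P_a+P_a'$ span a space $W$ of dimension $12$.

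Let $M$ be the span of the eleven classes $C_j+C_j'$, and put $N_k=Q_k+Q_k'$. We add each fiber \eqref{fiber} whose double component is some $C_j$ to its image under $\sigma$. Modulo $M$ this gives
\begin{align*}
2F_x&\equiv N_1\equiv N_2+N_3, & 2F_{y-x}&\equiv N_2,\\
2F_y&\equiv N_3\equiv N_1+N_2, & 2F_{y-ix}&\equiv N_2+N_3.
\end{align*}
Hence $N_2\equiv0$, $N_3\equiv N_1$, and $W\subset M+\Q N_1$. Therefore $\dim M=11$, which means that $\Rel(\AR)^\sigma=0$.

Each of $C_2,C_5,C_7$ meets exactly one curve $P_a$ outside $\AR$, namely $Q_1,Q_2',Q_3'$ respectively. Subtracting the corresponding fibers from their images, we see that the $C_j-C_j'$ span all eight classes $P_a-P_a'$. These form a basis of the anti-invariant part of $H^2(S,\Q)$. So $\AR$ has rank $19$, and $\dim\Rel(\AR)=3$.

Finally, $F_{y-x}\in M$, so an irreducible curve disjoint from $\AR$ would lie in a fiber of $y-x$. But the smooth fibers meet $C_2$. Each $P_a$ meets one of the four curves $L(x=c)$, and these all belong to $\AR$. The curves $L(y-x=c)$ are $C_5$, $C_5'$, and two others which meet $C_3$ and $C_{10}$ respectively.
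\end{proof}

\subsection{The surface $X$}
We blow up the six points \eqref{nodes}. Let $C_0$ be the exceptional curve over $C_1\cap C_5$. We then blow up $C_0\cap C_5$. Doing the same at the images under $\sigma$, we obtain a composition $\pi\colon\tilde X\to S$ of $14$ blow-ups, and $\sigma$ lifts to $\tilde X$. Proper transforms keep their names.

In $\tilde X$ the curves $C_0,\ldots,C_{11}$ form a chain, which is disjoint from the chain $C_0',\ldots,C_{11}'$. We list $b_j=-C_j^2$ with two auxiliary sequences.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccccccc}
j&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
b_j&2&5&3&3&3&5&3&3&3&2&2&3\\
m_j&1&2&9&25&66&173&799&2224&5873&15395&24917&34439\\
\delta_j&157&34&13&5&2&1&3&8&21&55&89&123
\end{array}
\]
The first sequence is defined by $m_{-1}=0$, $m_0=1$ and $m_{j+1}=b_jm_j-m_{j-1}$. We get $m_{12}=78400=280^2$ and $m_{11}=280\cdot123-1$. So the chain is the Wahl chain of $\frac{1}{280^2}(1,280\cdot123-1)$. The second sequence solves $\delta_{j-1}+\delta_{j+1}=b_j\delta_j$ with $\delta_{-1}=\delta_{12}=280$. By adjunction, $\delta_j=\delta(C_j)$.

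Let $\phi\colon\tilde X\to X$ be the contraction of the two chains. As the singularities are rational, $X$ is projective with $q(X)=0$ and $p_g(X)=1$. Moreover $K_X^2=-14+2\cdot12=10$.

\begin{proposition} \label{ample}
The class $K_X$ is ample, and $X^0$ is simply-connected.
\end{proposition}

\begin{proof}
The class
$$\phi^*K_X=K_{\tilde X}+\sum_j\Big(1-\frac{\delta_j}{280}\Big)(C_j+C_j')$$
is represented by an effective $\Q$-divisor whose support is all of $\pi^{-1}(\AR)$. By Proposition \ref{lattice}, it is positive on every curve outside this support. The curves in the support which are not contracted are twelve $(-1)$-curves. Each of them meets the chains transversally at exactly two points. Up to $\sigma$, they join the pairs
$$(C_0,C_5),\ (C_1,C_{11}),\ (C_1,C_4'),\ (C_3,C_7),\ (C_6,C_2'),\ (C_8,C_5').$$
For a pair with indices $j,k$, the degree of $\phi^*K_X$ is $1-(\delta_j+\delta_k)/280$. The six sums $\delta_j+\delta_k$ are $158,157,36,13,16,22$, so these degrees are positive. The Nakai--Moishezon criterion shows that $K_X$ is ample.

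Let $\gamma$ and $\gamma'$ be meridians of $C_0$ and $C_0'$. By \cite{M61}, the fundamental group of the first link is cyclic of order $280^2$, it is generated by $\gamma$, and $\gamma^{m_j}$ is a meridian of $C_j$. The same holds for $\gamma'$. Since $\tilde X$ is simply-connected, $\gamma$ and $\gamma'$ normally generate $\pi_1(X^0)$. By symmetry they have the same order $N$ in this group, and $N$ divides $280^2$.

A $(-1)$-curve joining a pair with indices $j,k$ meets $X^0$ in an annulus. So one of the two meridians is conjugate to the inverse of the other, and they have the same order. This means that $\gcd(N,m_j)=\gcd(N,m_k)$. The pairs $(C_1,C_{11})$, $(C_3,C_7)$ and $(C_8,C_5')$ have exponents
$$(2,\ 34439),\qquad(25,\ 2224),\qquad(5873=7\cdot839,\ 173).$$
They show in turn that $2$, $5$ and $7$ do not divide $N$. Hence $N=1$.
\end{proof}

\subsection{The smoothing}

\begin{proof}[Proof of Theorem \ref{main}]
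Parts (1) and (2), and the ampleness of $K_X$, have been established. By Propositions \ref{rel} and \ref{lattice} we have $h^2(T_X)=3$, and condition (i) of Corollary \ref{smooth} holds. By \eqref{chi} we have $h^1(T_X)=1$, which is condition (ii).

For (iii), consider in $S$ the divisor
$$\Phi=C_1+C_2+C_3+C_7+C_8+C_9+C_{10}+C_{11}.$$
By the list of nodes of $\AR$, it is a cycle of eight $(-2)$-curves, and it is disjoint from $\Phi'$. So $\Phi$ and $\Phi'$ are fibers of one elliptic fibration $f\colon S\to\P^1$, say over $0$ and $\infty$. The form $\alpha=df/f$ belongs to $H^0(\Omega^1_S(\log\AR))$, and it is regular at $o=C_4\cap C_5$. Since $C_5\cdot\Phi=1$, the map $f|_{C_5}$ is an isomorphism, and so the pull-back of $\alpha$ to $C_5$ does not vanish at $o$. The point $o$ is not blown up, $\delta(C_5)=1$, and $\delta(C_4)=2$. Proposition \ref{nonzero} gives $\ob\neq0$. Part (3) now follows from Corollary \ref{smooth}.
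\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $Z$ be a nonsingular fiber over a point of $\Def(X)$ close to the origin. Then $K_Z$ is ample, $K_Z^2=10$, and $\chi(\O_Z)=2$. Topologically, $Z$ is obtained from $X$ by replacing the cones over the two links with Milnor fibers. The fundamental group of each link surjects onto that of its Milnor fiber. As in \cite[Theorem 3]{LP07}, Van Kampen's theorem shows that $\pi_1(Z)$ is a quotient of $\pi_1(X^0)$, which is trivial. In particular $q(Z)=0$ and $p_g(Z)=1$.

The space $\Def(X)$ is a local chart of the Deligne--Mumford moduli stack of stable surfaces \cite{H12}. So its germ at $Z$ is the deformation space of $Z$, which is therefore smooth of dimension $2$.

Finally, $b^+(Z)=3$ and $b^-(Z)=9$. The signature is not divisible by $8$, so the intersection form is odd. By Freedman's theorem $Z$ is homeomorphic to $3\C\P^2\#9\overline{\C\P^2}$. The two manifolds are not diffeomorphic, because the Seiberg--Witten invariants of the connected sum vanish and those of $Z$ do not (see \cite[Chapter IX]{BHPV04}).
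\end{proof}

The involution $\sigma$ acts on $Z$ with exactly eight fixed points. The formula for $d$ in Section \ref{s3} gives $d(Z,\langle\sigma\rangle)=2$, and so the bound of Theorem \ref{bound} is attained in both (a) and (b).

\end{document}
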